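# Small definable sets in the Solovay model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in the Solovay model every countable ordinal-definable set, of arbitrary rank, consists of ordinal-definable elements. Moreover, every ordinal-definable set of cardinality less than $2^{\mathfrak c}$ consists of real-ordinal-definable elements. This answers a question of Kanovei and proves his trichotomy conjecture. Both cardinality bounds are optimal. With ground-model parameters allowed, the results hold over any ground model, and they have analogues for a general class of finite-support products. The main tool is a Boolean-valued small index theorem for the automorphism group of the forcing.

## 1. Introduction

The *Solovay model* is the ZFC model obtained from $L$ by the Lévy collapse $\mathrm{Col}(\omega,{<}\kappa)$, where $\kappa$ is inaccessible [So]. We write OD for ordinal definable, and ROD for definable from a real and ordinals.

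### Previous results

Solovay's work shows that in this model a countable OD set of reals has only OD elements. Kanovei [K] extended this to countable OD sets of *sets of reals*. That theorem also appears in Kanovei–Lyubetsky [KL1, Theorem 1.2], together with a version for arbitrary sets in Solovay's choiceless inner model, where every set is ROD. As far as I know, these are the best previous results.

The last section of [K] asks whether the theorem holds for arbitrary sets in the ZFC model. It also conjectures a stronger trichotomy, whose main clause says that an OD set with a non-ROD element has cardinality at least $2^{\mathfrak c}$.

The analogous question about countable OD sets after adding one Cohen real is [KL2, Problem 11.1]. It is the subject of a recent unpublished note of Chen, which I know only through its citation in [C] and do not use.

### New results

Let $W$ be a generic extension of a model $V$ of ZFC. A set is $\mathrm{OD}_V$ if it is definable in $W$ from a parameter in $V$. It is $\mathrm{ROD}_V$ if a real parameter is also allowed. For $V=L$ these notions are OD and ROD.

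**Theorem A.** *Let $\kappa$ be inaccessible in $V$, and let $W$ be a $\mathrm{Col}(\omega,{<}\kappa)$-generic extension of $V$. The following hold in $W$ for every $\mathrm{OD}_V$ set $X$.*

* *(I) If all elements of $X$ are $\mathrm{OD}_V$, then $X$ has an $\mathrm{OD}_V$ well-ordering.*
* *(II) If some element of $X$ is $\mathrm{ROD}_V$ but not $\mathrm{OD}_V$, then there is a $\mathrm{ROD}_V$ injection $2^\omega\to X$.*
* *(III) If some element of $X$ is not $\mathrm{ROD}_V$, then $|X|\ge 2^{\mathfrak c}$.*

*In particular, every countable $\mathrm{OD}_V$ set consists of $\mathrm{OD}_V$ elements.*

For $V=L$ this proves the conjecture of [K] and answers its question. Part (I) is routine, and (II) is a variant of Solovay's perfect set argument. The substance is (III). Even for families of sets of reals, [K] gives only uncountability in that case.

We deduce (III) from a more general theorem. Call $P$ a *uniform $\kappa$-product* if it is the finite-support product of separative posets $Q_i$ ($i<\kappa$) with greatest elements, such that $|Q_i|<\kappa$ and $|\{j:Q_j=Q_i\}|=\kappa$ for every $i$. Let $P_S$ be the set of conditions supported in $S\subseteq\kappa$.

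**Theorem B.** *In $V$, let $\kappa=\kappa^{<\kappa}$ be uncountable and let $P$ be a uniform $\kappa$-product. Let $G$ be $P$-generic. The following hold in $V[G]$ for every $\mathrm{OD}_V$ set $X$.*

* *(a) If $|X|<2^\kappa$, then each element of $X$ is definable from a parameter in $V$ and $G\cap P_\alpha$, for some $\alpha<\kappa$.*
* *(b) If $|X|<\kappa$, then each element of $X$ is $\mathrm{OD}_V$.*

For example, Theorem B applies to adding $\kappa$ Cohen reals to $L$, for any regular uncountable $\kappa$. Taking $\kappa=\omega_1$ gives a model of (III) with no inaccessible cardinal needed. In contrast, Section 7 shows that (III) fails after adding $\aleph_1$ random reals.

**Corollary C.** *The following hold in the Solovay model.*

1. *The least cardinality of an OD set containing a given set $x$ is $1$ if $x$ is OD, $\mathfrak c$ if $x$ is ROD but not OD, and $2^{\mathfrak c}$ otherwise.*
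2. *Every ROD set of cardinality at most $\mathfrak c$ consists of ROD elements. In particular, every ROD family of at most $\mathfrak c$ sets of reals consists of Lebesgue measurable sets.*
3. *A nonempty OD set has cardinality at most $\mathfrak c$ if and only if it is the image of the reals under an OD function.*

Part 1 computes Fuchs's blurry HOD hierarchy [F] in this model. The class of sets that hereditarily belong to OD sets of size $<\lambda$ is $L$ for $2\le\lambda\le\aleph_1$. It is the class of hereditarily ROD sets for $\lambda=\aleph_2$, and the whole universe for $\lambda\ge\aleph_3$.

### Method

The proof in [K] uses, in effect, one generic automorphism of the forcing. It transfers information through an elementary submodel, and that step restricts the rank of $X$. We instead construct many sufficiently generic automorphisms inside $V$ and apply the pigeonhole principle to them.

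Generic tuples and the binary tree of conjugations come from the work of Hodges, Hodkinson, Lascar and Shelah [HHLS] and of Lascar and Shelah [LS] on the small index property. We adapt these ideas to complete Boolean algebras and Boolean-valued equivalence relations, with full proofs.

## 2. Products and their automorphisms

In Sections 2–4 we work in $V$. Fix an uncountable $\kappa=\kappa^{<\kappa}$, which is necessarily regular, and a uniform $\kappa$-product $P$.

Let $B\supseteq P$ be the Boolean completion of $P$; smaller conditions are stronger. Let $B_S$ be the complete subalgebra generated by $P_S$, so that $P_S$ is dense in $B_S$. For $\alpha<\kappa$ we have $|P_\alpha|<\kappa$. By the $\Delta$-system lemma $B$ is $\kappa$-cc. Hence
$$|B|\le\kappa,\qquad B=\bigcup_{\alpha<\kappa}B_\alpha .$$

Let $\Gamma=\mathrm{Aut}(B)$, and let $\Gamma_S$ be the pointwise stabilizer of $B_S$. A subalgebra is *invariant* under $g$ if $g$ maps it onto itself.

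A map that preserves all joins is determined on $B_\alpha$ by its values on $P_\alpha$. So for $\alpha<\kappa$ there are at most $\kappa$ restrictions $g{\restriction}B_\alpha$ with $g\in\Gamma$, and $|\mathrm{Aut}(B_\alpha)|\le\kappa$.

A *coordinate permutation* is a permutation $\sigma$ of $\kappa$ with $Q_{\sigma(i)}=Q_i$ for all $i$. We also write $\sigma$ for the induced element of $\Gamma$. By uniformity, every partial injection of size $<\kappa$ that respects the factors extends to a coordinate permutation.

**Lemma 1.**

* *(a) Given fewer than $\kappa$ elements of $\Gamma$, the set of $\alpha<\kappa$ such that $B_\alpha$ is invariant under all of them is closed and unbounded.*
* *(b) If $\delta\le\kappa$ is a limit ordinal, every automorphism of $\bigcup_{\alpha<\delta}B_\alpha$ extends uniquely to an automorphism of $B_\delta$.*
* *(c) If $g\in\mathrm{Aut}(B_S)$ and $h\in\mathrm{Aut}(B_T)$ restrict to the same automorphism of $B_{S\cap T}$, they have a common extension in $\mathrm{Aut}(B_{S\cup T})$.*
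* *(d) If $|S|<\kappa$ and $b\in B$ is fixed by $\Gamma_S$, then $b\in B_S$.*

*Proof.* (a) Starting from any $\alpha_0$, choose $\alpha_{n+1}>\alpha_n$ so that $g^{\pm1}[P_{\alpha_n}]\subseteq B_{\alpha_{n+1}}$ for all the given $g$. For $\delta=\sup_n\alpha_n$ we have $P_\delta=\bigcup_nP_{\alpha_n}$, so $B_\delta$ is invariant. Closure follows in the same way.

(b) The union is a dense subalgebra of the complete algebra $B_\delta$.

(c) Let $\rho(a)$ be the least element of $B_{S\cap T}$ above $a$. For $a\in B_S$ and $b\in B_T$,
$$a\wedge b=0\iff \rho(a)\wedge\rho(b)=0 .$$
This is clear for $a\in P_S$ and $b\in P_T$, on which $\rho$ is restriction to $S\cap T$. The general case follows because $\rho$ preserves joins.

Both $g$ and $h$ commute with $\rho$, and they agree on its range. Therefore $a\wedge b=0$ if and only if $ga\wedge hb=0$. By Sikorski's extension criterion,
$$\bigvee_{i<n}(a_i\wedge b_i)\longmapsto\bigvee_{i<n}(ga_i\wedge hb_i)$$
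is a well-defined automorphism of the subalgebra generated by $B_S\cup B_T$. This subalgebra is dense in $B_{S\cup T}$, so the automorphism extends.

(d) It suffices to show that $p\le b$ implies $p{\restriction}S\le b$ for $p\in P$. Otherwise take $q\in P$ below $p{\restriction}S$ and $\neg b$. Choose a coordinate permutation $\sigma$ that fixes $S$ pointwise and moves the rest of the support of $p$ off the support of $q$. Then $\sigma p\le b$, but $\sigma p$ is compatible with $q$, a contradiction. ∎

By (c), each $g\in\mathrm{Aut}(B_S)$ has an extension $\widehat g\in\Gamma$ that is the identity on $B_{\kappa\setminus S}$. Every $B_T$ with $T\supseteq S$ is invariant under $\widehat g$.

**Lemma 2.** *Let $\alpha\le\beta\le\gamma<\kappa$. There are $\sigma\in\Gamma_\alpha$ and $\delta\in(\gamma,\kappa)$ with the following property. Whenever $g\in\mathrm{Aut}(B_\gamma)$ and $h\in\mathrm{Aut}(B_\beta)$ restrict to the same automorphism of $B_\alpha$, some $k\in\mathrm{Aut}(B_\delta)$ extends $g$ and satisfies $k\sigma=\sigma h$ on $B_\beta$.*

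*Proof.* Choose $\delta$ and a coordinate permutation $\sigma$ that fixes $\alpha$ pointwise and maps $[\alpha,\beta)$ onto a set $T\subseteq[\gamma,\delta)$. The automorphism $\sigma h\sigma^{-1}$ of $B_{\alpha\cup T}$ agrees with $g$ on $B_\alpha$. Apply Lemma 1(c) to these two maps, and extend the result to $B_\delta$. ∎

It will matter that $\sigma$ and $\delta$ do not depend on $g$ and $h$.

## 3. Rich tuples

A *tuple* is a family $\bar g=(g_j)_{j\in J}$ in $\Gamma$ with $|J|<\kappa$. Equations and invariance statements about tuples are read coordinatewise.

**Definition.** A tuple $\bar g$ is *rich* if the following holds. Whenever $\alpha,\beta<\kappa$, $B_\alpha$ is $\bar g$-invariant, and a tuple $\bar h$ agrees with $\bar g$ on $B_\alpha$, there is $u\in\Gamma_\alpha$ such that
$$\bar g u=u\bar h\quad\text{on }B_\beta .$$

When verifying richness we may increase $\beta$. So we may assume that $\beta\ge\alpha$ and that $B_\beta$ is $\bar h$-invariant.

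**Lemma 3.** *Let $D\subseteq\Gamma$ have size at most $\kappa$. There is a family $(e_z:z\in{}^\kappa\kappa)$, with $e_z\in\Gamma_{z(0)}$, such that $(e_{z_j}d_j)_{j<\lambda}$ is rich whenever $\lambda<\kappa$, the $z_j$ are distinct, and all $d_j\in D$.*

*Proof.* A *task* consists of ordinals $\alpha\le\beta<\kappa$ and a sequence $(s_j,d_j,h_j)_{j<\lambda}$, with $\lambda<\kappa$, such that:

* the $s_j\in{}^{<\kappa}\kappa$ are nonempty and pairwise incomparable;
* $d_j\in D$;
* $h_j\in\mathrm{Aut}(B_\beta)$ leaves $B_\alpha$ invariant.

There are $\kappa$ tasks. Enumerate them in order type $\kappa$.

We construct a continuous increasing sequence $(\gamma_\xi)_{\xi<\kappa}$ in $\kappa$ and, for every $z$, an increasing chain of maps $e_z^\xi\in\mathrm{Aut}(B_{\gamma_\xi})$. We maintain
$$\widehat{e_z^\xi}\in\Gamma_{z(0)}.\tag{1}$$
Start with $\gamma_0=0$. At limits use Lemma 1(b). Condition (1) persists at a limit, because either $z(0)$ is below an earlier $\gamma_\zeta$ or all earlier maps are identities.

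At stage $\xi$, consider the $\xi$th task. Choose $\gamma$ above $\gamma_\xi$, $\beta$ and all $s_j(0)$, with $B_\gamma$ invariant under all $d_j$. Take $\sigma,\delta$ from Lemma 2 for $\alpha,\beta,\gamma$. Choose $\gamma_{\xi+1}\ge\delta$ with $B_{\gamma_{\xi+1}}$ invariant under all $d_j$.

Fix $z$ and write $e=\widehat{e_z^\xi}$. Suppose that $z$ extends some $s_j$, necessarily unique, and that $ed_j$ agrees with $h_j$ on $B_\alpha$. Lemma 2 gives $k\in\mathrm{Aut}(B_\delta)$ extending $ed_j{\restriction}B_\gamma$, with $k\sigma=\sigma h_j$ on $B_\beta$. Put
$$e_z^{\xi+1}=(\widehat k\,d_j^{-1}){\restriction}B_{\gamma_{\xi+1}} .$$
This map agrees with $e$ on $B_\gamma$. So it extends $e_z^\xi$, and it satisfies (1) because $z(0)<\gamma$. For every other $z$, put $e_z^{\xi+1}=e{\restriction}B_{\gamma_{\xi+1}}$.

Finally let $e_z=\bigcup_\xi e_z^\xi\in\Gamma_{z(0)}$.

To check richness, let $g_j=e_{z_j}d_j$. Let $\alpha\le\beta$ and $\bar h$ be as in the definition, with $B_\beta$ invariant under $\bar h$. Choose $0<\ell<\kappa$ so that the $s_j=z_j{\restriction}\ell$ are distinct. Consider the stage devoted to the task given by $\alpha$, $\beta$ and $(s_j,d_j,h_j{\restriction}B_\beta)_{j<\lambda}$.

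At that stage the map $e$ associated with $z_j$ agrees with $e_{z_j}$ on $B_\gamma$, so $ed_j=g_j=h_j$ on $B_\alpha$. Thus the first case of the construction applies to every $z_j$. Hence $g_j\sigma=\sigma h_j$ on $B_\beta$ for all $j$, with the same $\sigma\in\Gamma_\alpha$. ∎

**Lemma 4.** *Suppose the concatenation $(\bar a,\bar b,\bar c)$ is rich, where $\bar a$ and $\bar b$ have the same index set. Then $\bar g=(\bar a^{-1}\bar b,\bar c)$ is rich.*

*Proof.* Let $\alpha\le\beta$ and $\bar h$ be as in the definition for $\bar g$, with $B_\beta$ invariant under $\bar h$. Choose $\gamma\ge\beta$ with $B_\gamma$ invariant under $\bar a,\bar b,\bar c$. By Lemma 2 there are $\sigma\in\Gamma_\alpha$ and a tuple $\bar k=(\bar k^0,\bar k^1)$ in $\Gamma$ such that
$$\bar k=\bar g\ \text{ on }B_\gamma,\qquad \bar k\sigma=\sigma\bar h\ \text{ on }B_\beta .$$
Choose $\delta<\kappa$ such that $B_\delta$ is $\bar k$-invariant and contains $\sigma[B_\beta]$.

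The tuple $(\bar a,\bar a\bar k^0,\bar k^1)$ agrees with $(\bar a,\bar b,\bar c)$ on $B_\gamma$. By richness there is $v\in\Gamma_\gamma$ such that, on $B_\delta$,
$$\bar av=v\bar a,\qquad \bar bv=v\bar a\bar k^0,\qquad \bar cv=v\bar k^1 .$$
Since $B_\delta$ is $\bar k^0$-invariant, the first two equations give $\bar bv=\bar av\bar k^0$ on $B_\delta$. Thus $\bar gv=v\bar k$ on $B_\delta$. Now $u=v\sigma\in\Gamma_\alpha$ satisfies $\bar gu=u\bar h$ on $B_\beta$. ∎

We say that $\pi\in\mathrm{Aut}(B_\alpha)$ *conjugates $\bar g$ to $\bar h$* if $B_\alpha$ is invariant under both tuples and $\pi\bar g=\bar h\pi$ on $B_\alpha$.

**Lemma 5.** *Let $\bar g,\bar h$ be rich, let $\alpha<\kappa$, and suppose $\pi\in\mathrm{Aut}(B_\alpha)$ conjugates $\bar g$ to $\bar h$. Then, for arbitrarily large $\delta<\kappa$, the map $\pi$ extends to an automorphism of $B_\delta$ that conjugates $\bar g$ to $\bar h$.*

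*Proof.* We first describe one step. Suppose $B_\gamma$ is $\bar g$-invariant, $v\in\Gamma$, and $v\bar g=\bar hv$ on $B_\gamma$. Let $\gamma'<\kappa$.

The tuple $v^{-1}\bar hv$ agrees with $\bar g$ on $B_\gamma$, and $v^{-1}[B_{\gamma'}]$ is contained in some $B_\beta$ with $\beta<\kappa$. So there is $u\in\Gamma_\gamma$ with $\bar gu=uv^{-1}\bar hv$ on $v^{-1}[B_{\gamma'}]$. Then $w=uv^{-1}$ satisfies
$$wv=\mathrm{id}\ \text{ on }B_\gamma,\qquad w\bar h=\bar gw\ \text{ on }B_{\gamma'} .$$
The same step is available with $\bar g$ and $\bar h$ interchanged.

Start with $v_0=\widehat\pi$ and $\gamma_0=\alpha$. Given $v_n$ and $\gamma_n$, choose $\gamma_{n+1}>\gamma_n$, as large as desired, with $B_{\gamma_{n+1}}$ invariant under $\bar g$, $\bar h$ and $v_n$. Apply the step to obtain $v_{n+1}$. On $B_{\gamma_n}$ we then have
$$v_{n+1}v_n=\mathrm{id},\qquad v_n\bar g=\bar hv_n\ \ (n\text{ even}),\qquad v_n\bar h=\bar gv_n\ \ (n\text{ odd}).$$

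For $b\in B_{\gamma_n}$ we have $v_nb\in B_{\gamma_{n+1}}$, so
$$v_{n+2}b=v_{n+2}v_{n+1}v_nb=v_nb .$$
Hence the restrictions $v_n{\restriction}B_{\gamma_n}$ for even $n$ and for odd $n$ combine into mutually inverse automorphisms of $\bigcup_nB_{\gamma_n}$. Extend the first to $B_\delta$, where $\delta=\sup_n\gamma_n$. By Lemma 1(a), $B_\delta$ is invariant under both tuples. The conjugacy equations hold on a dense subalgebra, and therefore on $B_\delta$. ∎

## 4. A Boolean-valued small index theorem

An *invariant $B$-valued equivalence relation* is a map $E:\Gamma\times\Gamma\to B$ such that, for all $g,h,k\in\Gamma$,
$$E(g,g)=1,\qquad E(g,h)=E(h,g),$$
$$E(g,h)\wedge E(h,k)\le E(g,k),\qquad E(kg,kh)=k\,E(g,h).$$

Call $E$ *small* if the following holds. For every nonzero $p\in B$ and every family $(g_z)_{z\in Z}$ in $\Gamma$ with $|Z|=2^\kappa$, there are a nonzero $r\le p$ and a set $Z'\subseteq Z$ of size $\kappa^+$ such that $r\le E(g_z,g_{z'})$ for all $z,z'\in Z'$.

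**Theorem 6.** *If $E$ is a small invariant $B$-valued equivalence relation, then there is $\alpha<\kappa$ such that $E(\mathrm{id},g)=1$ for all $g\in\Gamma_\alpha$.*

In particular, every subgroup of $\Gamma$ of index less than $2^\kappa$ contains some $\Gamma_\alpha$. To see this, let $E$ be the two-valued relation of lying in the same left coset.

*Proof.* Suppose not. For each $j<\kappa$ choose $d_j\in\Gamma_j$ with $E(\mathrm{id},d_j)\ne1$. Apply Lemma 3 to $D=\{\mathrm{id}\}\cup\{d_j:j<\kappa\}$, obtaining the family $(e_z)$.

**Step 1: automorphisms not equivalent to the identity.** Let $c_j=e_z$, where $z$ is the constant function with value $j$. Then
$$E(c_j,c_jd_j)=c_jE(\mathrm{id},d_j)\neq1 .$$
By symmetry and transitivity we can choose $m_j\in\{c_j,c_jd_j\}\subseteq\Gamma_j$ such that
$$b_j:=\neg E(\mathrm{id},m_j)>0 .$$

By the $\kappa$-cc, the decreasing sequence $\bigl(\bigvee_{j\ge\alpha}b_j\bigr)_{\alpha<\kappa}$ is eventually constant. Call its final value $p$; then $p>0$. Again by the $\kappa$-cc, for each $\alpha<\kappa$ there is $\alpha^*\in(\alpha,\kappa)$ with
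$$p\le\bigvee_{\alpha\le j<\alpha^*}b_j.\tag{2}$$

**Step 2: automorphisms equivalent to the identity below one condition.** Choose $\varepsilon<\kappa$ with $p\in B_\varepsilon$. Apply smallness to $p$ and the family of all $e_z$ such that $z$ is nonconstant and $z(0)=\varepsilon$. We obtain a nonzero $r_0\le p$ and a set $Z'$ of size $\kappa^+$.

Since $|B|\le\kappa$, we may shrink $Z'$, keeping its size, so that $q=e_z^{-1}r_0$ does not depend on $z\in Z'$. These $e_z$ fix $p$, so $0<q\le p$.

For each $j$ there are at most $\kappa$ restrictions to $B_j$. So we can recursively choose $y_j,y'_j\in Z'$ for $j<\kappa$, all distinct, such that $e_{y_j}$ and $e_{y_j'}$ agree on $B_j$. Put $t_j=e_{y_j}^{-1}e_{y'_j}\in\Gamma_j$. Applying $e_{y_j}^{-1}$ to the inequality $r_0\le E(e_{y_j},e_{y'_j})$ gives
$$q\le E(\mathrm{id},t_j)\qquad(j<\kappa).\tag{3}$$

The indices $z$ used to define the $m_j$ and the $t_j$ are all distinct. Lemmas 3 and 4 therefore give:

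$(*)$ If $J\subseteq\kappa$, $|J|<\kappa$, and $g_j\in\{t_j,m_j\}$ for each $j\in J$, then $(g_j)_{j\in J}$ is rich.

**Step 3: a tree of conjugations.** For $s\in{}^{<\kappa}2$ we construct an ordinal $\alpha_s\in[\mathrm{lh}(s),\kappa)$ and a map $\pi_s\in\mathrm{Aut}(B_{\alpha_s})$. Write
$$I_s=[\alpha_s,\alpha_s^*),\qquad J_s=\bigcup_{i<\mathrm{lh}(s)}I_{s\restriction i}.$$
For $j\in I_{s\restriction i}$ with $i<\mathrm{lh}(s)$, put $g^s_j=t_j$ if $s(i)=0$, and $g^s_j=m_j$ if $s(i)=1$. We require:

* if $s'$ properly extends $s$, then $\alpha_{s'}\ge\alpha_s^*$ and $\pi_{s'}$ extends $\pi_s$;
* $\pi_s$ conjugates $(g_j^s)_{j\in J_s}$ to $(t_j)_{j\in J_s}$.

The first requirement makes the intervals along a branch disjoint, so $g^s_j$ is well defined.

Choose $\alpha_\emptyset$ with $q\in B_{\alpha_\emptyset}$, and let $\pi_\emptyset$ be the identity.

Suppose $\pi_s$ is given and $s'$ is an immediate successor of $s$. Then $J_{s'}=J_s\cup I_s$. For $j\in I_s$, both $t_j$ and $m_j$ are the identity on $B_{\alpha_s}$. Hence $\pi_s$ already conjugates $(g_j^{s'})_{j\in J_{s'}}$ to $(t_j)_{j\in J_{s'}}$. Both tuples are rich by $(*)$, so Lemma 5 supplies $\alpha_{s'}$ and $\pi_{s'}$.

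If $s$ has limit length, let $\alpha_s$ be the supremum of the earlier ordinals, and obtain $\pi_s$ from Lemma 1(b). For each $j\in J_s$, the invariance and conjugacy requirements hold at all sufficiently long proper initial segments of $s$. They pass to the limit by Lemma 1(a) and density.

For $\eta\in{}^\kappa2$ put $\pi_\eta=\bigcup_{i<\kappa}\pi_{\eta\restriction i}\in\Gamma$. Each $\pi_\eta$ fixes $q$. If $\eta$ extends $s^\frown0$ and $\nu$ extends $s^\frown1$, then
$$t_j\pi_\eta=\pi_\eta t_j,\qquad t_j\pi_\nu=\pi_\nu m_j\qquad(j\in I_s).\tag{4}$$

**Step 4: the contradiction.** Apply smallness to $q$ and the family $(\pi_\eta)$. We obtain a nonzero $r\le q$ and a set $Y\subseteq{}^\kappa2$ of size $\kappa^+$. Choose $\gamma<\kappa$ with $r\in B_\gamma$.

Since $2^{|\gamma|}\le\kappa$, two distinct $\eta,\nu\in Y$ agree below $\gamma$. Let $s$ be their longest common initial segment. We may assume that $\eta$ extends $s^\frown0$ and $\nu$ extends $s^\frown1$.

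Let $j\in I_s$. Then $j\ge\alpha_s\ge\gamma$, so $t_jr=r$. By the choice of $Y$, by (3) and by (4),
$$
\begin{aligned}
r&\le E(\pi_\nu,\pi_\eta),\\
r&\le q=\pi_\eta q\le E(\pi_\eta,\pi_\eta t_j),\\
r&=t_jr\le E(t_j\pi_\eta,t_j\pi_\nu)=E(\pi_\eta t_j,\pi_\nu m_j).
\end{aligned}
$$
Transitivity gives $r\le E(\pi_\nu,\pi_\nu m_j)=\pi_\nu(\neg b_j)$.

Thus $\pi_\nu^{-1}r$ is disjoint from $b_j$ for every $j\in I_s$. But $0<\pi_\nu^{-1}r\le q\le p$, contradicting (2). ∎

## 5. Proof of Theorem B

Let $G$ be a $V$-generic ultrafilter on $B$, and let $W=V[G]$. Names and automorphisms are always taken from $V$. Cardinals $\ge\kappa$ are preserved, and counting names shows that $2^\kappa$ is the same in $V$ and $W$.

The group $\Gamma$ acts on names, with
$$g\|\varphi(\dot x)\|=\|\varphi(g\dot x)\|,\qquad (g\dot x)^G=\dot x^{\,g^{-1}[G]} .$$
We say that $\alpha<\kappa$ *supports* $\dot x$ if $\|g\dot x=\dot x\|=1$ for all $g\in\Gamma_\alpha$. In that case $\|g\dot x=h\dot x\|=1$ whenever $g$ and $h$ agree on $B_\alpha$.

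Let $\mathcal G$ be the set of $V$-generic ultrafilters $H\in W$ on $B$ with $V[H]=W$. This set is $\mathrm{OD}_V$. Indeed, genericity is expressible from $B$ and $\mathcal P(B)^V$. Moreover, $V[H]=W$ holds exactly when every subset of $B$ in $W$ has the form $\{b:\exists a\in H\ (a,b)\in t\}$ for some $t\in\mathcal P(B\times B)^V$.

We use the following theorem of Vopěnka and Hájek (see [G, §3.5]).

> If $H,H'$ are $V$-generic ultrafilters on a complete Boolean algebra of $V$, and $V[H]=V[H']$, then some automorphism in $V$ of that algebra maps $H'$ onto $H$.

**Lemma 7.** *If $H,H'\in\mathcal G$ and $H\cap P_\alpha=H'\cap P_\alpha$, then $H'=k^{-1}[H]$ for some $k\in\Gamma_\alpha$. Consequently, if $\alpha$ supports $\dot x$, then*
$$F_{\dot x}(H\cap P_\alpha)=\dot x^H\qquad(H\in\mathcal G)$$
*defines an $\mathrm{OD}_V$ function.*

*Proof.* We may assume $H\ne H'$. Take $g\in\Gamma$ with $H'=g^{-1}[H]$, and take $b\in H\setminus H'$. By genericity $H$ and $H'$ agree on $B_\alpha$, and
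$$d=b\wedge g(\neg b)\wedge\bigwedge_{a\in B_\alpha}(a\leftrightarrow ga)\in H .$$
Put $e=g^{-1}d$. Then $e\le\neg b$, so $d\wedge e=0$. Hence
$$k(a)=g(a\wedge e)\vee g^{-1}(a\wedge d)\vee(a\wedge\neg d\wedge\neg e)$$
defines an automorphism of $B$.

For $a\in B_\alpha$ we have $g(a\wedge e)=ga\wedge d=a\wedge d$, and so also $g^{-1}(a\wedge d)=a\wedge e$. Thus $k\in\Gamma_\alpha$. For every $a\in B$ we have $k(a)\wedge d=ga\wedge d$, so $k^{-1}[H]=g^{-1}[H]=H'$.

If $\alpha$ supports $\dot x$, then $\dot x^{H'}=(k\dot x)^H=\dot x^H$. This proves the last assertion. ∎

**Lemma 8.** *Suppose $\alpha$ supports $\dot x$, and $\dot x^G$ is not $\mathrm{OD}_V$. Then there is $p\in G\cap P_\alpha$ such that*
$$\tau p\le\|\tau\dot x\ne\tau'\dot x\|$$
*whenever $\tau,\tau'$ are coordinate permutations with $\tau[\alpha]\cap\tau'[\alpha]=\emptyset$.*

*Proof.* Fix a coordinate permutation $\sigma$ with $\sigma[\alpha]\cap\alpha=\emptyset$, and put $c=\|\dot x=\sigma\dot x\|$. This element is fixed by $\Gamma_{\alpha\cup\sigma[\alpha]}$. By Lemma 1(d), it is a join of conditions $p\wedge\sigma p'$ with $p,p'\in P_\alpha$.

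For $\tau,\tau'$ as in the statement, there is a coordinate permutation $\theta$ such that $\theta=\tau$ and $\theta\sigma=\tau'$ on $\alpha$. It satisfies
$$\theta c=\|\tau\dot x=\tau'\dot x\|.\tag{5}$$

Let $A$ be the set of $p\in P_\alpha$ such that $p\wedge\sigma p'\le c$ for some $p'\in P_\alpha$. Then $c\le\bigvee A\in B_\alpha$. If $G\cap A=\emptyset$, some $p\in G\cap P_\alpha$ is disjoint from $\bigvee A$, hence from $c$. By (5), this $p$ is as required.

It remains to rule out $p\in G\cap A$. Suppose there is such a $p$, with witness $p'$. We claim that
$$p\wedge gp\le\|\dot x=g\dot x\|\qquad\text{for all }g\in\Gamma.\tag{6}$$

Given $g$, choose $\beta\in[\alpha,\kappa)$ with $B_\beta$ invariant under $g$, and put $h=\widehat{g{\restriction}B_\beta}$. Let $\tau$ be any coordinate permutation with $\tau[\alpha]\cap\beta=\emptyset$. By (5), applied to the pair $\mathrm{id},\tau$,
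$$p\wedge\tau p'\le\|\dot x=\tau\dot x\| .$$
On $B_\alpha$ we have $h=g$ and $h\tau=\tau$. Applying $h$ therefore gives
$$gp\wedge\tau p'\le\|g\dot x=\tau\dot x\| .$$
Thus $p\wedge gp\wedge\tau p'\le\|\dot x=g\dot x\|$. Every condition is compatible with $\tau p'$ for some such $\tau$, so these elements have join $1$. This proves (6).

Now let $H\in\mathcal G$ contain $p$, and write $H=g^{-1}[G]$. Then $p\wedge gp\in G$, so $\dot x^H=\dot x^G$ by (6). Hence $\dot x^G$ is the common value of $\dot x^H$ over all $H\in\mathcal G$ containing $p$. It is therefore $\mathrm{OD}_V$, a contradiction. ∎

*Proof of Theorem B.* Let $x\in X$. Suppose $X$ is the unique set satisfying $\varphi(X,v)$ in $W$, where $v\in V$, and let $\mu=|X|<2^\kappa$.

Take a name $\dot X$ for the following set: the unique solution of $\varphi(\cdot,\check v)$ if it exists and is a surjective image of $\check\mu$, and $\{\emptyset\}$ otherwise. Then $\dot X^G=X$, and $\|g\dot X=\dot X\|=1$ for all $g\in\Gamma$.

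By mixing, choose $\dot x$ with $\dot x^G=x$ and $\|\dot x\in\dot X\|=1$. Then $\|g\dot x\in\dot X\|=1$ for all $g$. Choose also a name $\dot f$ forced to be a surjection from $\check\mu$ onto $\dot X$.

In $V$, define
$$E(g,h)=\|g\dot x=h\dot x\| .$$
This is an invariant $B$-valued equivalence relation. To see that it is small, let $p>0$ and $(g_z)_{z\in Z}$ be given, with $|Z|=2^\kappa$. For each $z$ choose $\xi_z<\mu$ and a nonzero $r_z\le p$ forcing $g_z\dot x=\dot f(\check\xi_z)$. There are at most $\kappa\cdot\mu<2^\kappa$ pairs $(r_z,\xi_z)$. So some pair occurs at least $\kappa^+$ times, as required.

By Theorem 6, some $\alpha<\kappa$ supports $\dot x$. Lemma 7 gives $x=F_{\dot x}(G\cap P_\alpha)$, which proves (a).

For (b), suppose $x$ is not $\mathrm{OD}_V$, and take $p$ from Lemma 8. In $V$, choose coordinate permutations $\tau_\xi$ ($\xi<\kappa$) such that the sets $\tau_\xi[\alpha]$ are pairwise disjoint. By genericity, $\tau_\xi p\in G$ for unboundedly many $\xi$. For these $\xi$, the sets $(\tau_\xi\dot x)^G$ are pairwise distinct elements of $X$. Since $\kappa$ is regular in $W$, we get $|X|\ge\kappa$. ∎

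## 6. The Solovay model

Let $\kappa$ be inaccessible in $V$, and let $W$ be a $\mathrm{Col}(\omega,{<}\kappa)$-generic extension. Then $\kappa^{<\kappa}=\kappa$ in $V$, and $\kappa=\aleph_1=\mathfrak c$ in $W$. We use two standard facts (see [So] and [J, Chapter 26]).

* **Uniqueness of the collapse.** An atomless separative poset of infinite size $\lambda$ that forces $\lambda$ to be countable has Boolean completion isomorphic to that of $\mathrm{Col}(\omega,\lambda)$.
* **Factor lemma.** If $a\in W$ is a countable sequence of ordinals, then $\kappa$ is inaccessible in $V[a]$, and $W$ is a $\mathrm{Col}(\omega,{<}\kappa)$-generic extension of $V[a]$.

The Lévy collapse is the finite-support product of the posets $\mathrm{Col}(\omega,\alpha)$ for $\alpha<\kappa$. By the first fact, the factors with finite $\alpha$ can be absorbed into the factor with $\alpha=\omega$. Each factor with infinite $\alpha$ can then be replaced by the finite-support product $\prod_{\omega\le\beta\le\alpha}\mathrm{Col}(\omega,\beta)$. Now every $\mathrm{Col}(\omega,\beta)$ with $\omega\le\beta<\kappa$ occurs $\kappa$ times.

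So the Lévy collapse has the same completion as a uniform $\kappa$-product $P$. We write $W=V[G]$ and use the notation of Section 5.

Let $S\in V$ be a subset of $\kappa$ of size less than $\kappa$. Then $P_S$ and $\mathcal P(P_S)^V$ are countable in $W$. Fix in $V$ an enumeration of $P_S$ by an ordinal below $\kappa$. Relative to it, every subset of $P_S$ in $W$, and every countable sequence from $P_S$, is coded by a real.

Also $P_{\kappa\setminus S}\cong P$. The equivalence of $P$ with the Lévy collapse persists in intermediate models, since both posets embed densely into $B\setminus\{0\}$. The factor lemma and the product theorem therefore give:

$(**)$ Every $V$-generic filter $K\subseteq P_S$ in $W$ equals $H\cap P_S$ for some $H\in\mathcal G$.

*Proof of Theorem A.*

(III) Suppose $|X|<2^{\mathfrak c}=2^\kappa$. By Theorem B(a), each element of $X$ is definable from a parameter in $V$ and some $G\cap P_\alpha$. The latter is coded by a real, so each element of $X$ is $\mathrm{ROD}_V$.

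(II) Let $x\in X$ be $\mathrm{ROD}_V$ but not $\mathrm{OD}_V$. Suppose that $X$ is defined by $\varphi(\cdot,v)$ and $x$ by $\psi(\cdot,v,a)$, where $v\in V$ and $a$ is a real. By the $\kappa$-cc, $a$ has a $B_\alpha$-name $\dot a$ for some $\alpha<\kappa$.

Let $\dot X$ and $\dot x$ name the unique solutions of $\varphi(\cdot,\check v)$ and $\psi(\cdot,\check v,\dot a)$ respectively, with value $\emptyset$ when there is no unique solution. Then $\alpha$ supports both names, and $\dot X^H=X$ for all $H\in\mathcal G$. By Lemma 1(d), $\|\dot x\in\dot X\|\in G\cap B_\alpha$. So we can take $p$ as in Lemma 8 with $p\le\|\dot x\in\dot X\|$.

In $W$, enumerate as $(D_n)_{n<\omega}$ the dense open subsets of $P_\alpha\times P_\alpha$ that belong to $V$. Choose conditions $p_s\le p$ in $P_\alpha$, for $s\in2^{<\omega}$, decreasing along branches, so that
$$(p_s,p_{s'})\in D_0\cap\dots\cap D_n\quad\text{for all distinct }s,s'\in2^{n+1}.$$
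Each level requires only finitely many extensions.

For $y\in2^\omega$, let $K_y$ be the filter on $P_\alpha$ generated by $\{p_{y\restriction n}:n<\omega\}$. If $y\ne y'$, then $K_y\times K_{y'}$ is $V$-generic. By $(**)$ and Lemma 7, the value
$$f(y)=F_{\dot x}(K_y)$$
is defined. It lies in $X$ because $p\in K_y$. The function $f$ is $\mathrm{ROD}_V$, since the family $(p_s)$ is coded by a real.

To see that $f$ is injective, let $y\ne y'$. Fix a coordinate permutation $\sigma$ with $\sigma[\alpha]\cap\alpha=\emptyset$. By $(**)$ with $S=\alpha\cup\sigma[\alpha]$, some $H\in\mathcal G$ contains both $K_y$ and $\sigma[K_{y'}]$. Then
$$f(y)=\dot x^H,\qquad f(y')=\dot x^{\,\sigma^{-1}[H]}=(\sigma\dot x)^H .$$
These sets differ, because $p\in H$ and $p\le\|\dot x\neq\sigma\dot x\|$.

(I) By reflection and replacement, there is an ordinal $\theta$ such that every element of $X$ is definable in some rank initial segment $W_\zeta$, with $\zeta<\theta$, from a parameter in $V_\theta$. Fix a well-ordering of $V_\theta$ in $V$. Order the elements of $X$ by their least defining triples $(\zeta,\text{formula},\text{parameter})$. This well-ordering is $\mathrm{OD}_V$.

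The final assertion of the theorem follows from (II) and (III). ∎

*Proof of Corollary C.* Here $V=L$, so in $W$ we have $2^{\mathfrak c}=\aleph_2=(\kappa^+)^L$.

1. The lower bounds are (II) and (III). If $x$ is ROD, varying the real parameter in its definition gives an OD set of size at most $\mathfrak c$ containing $x$. An arbitrary $x=\dot x^G$ belongs to the OD set $\{\dot x^H:H\in\mathcal G\}$, which has size at most $2^\kappa$.

2. Suppose the set is definable from a real $a$ and ordinals. By the factor lemma, Theorem A applies over $L[a]$. Every $\mathrm{ROD}_{L[a]}$ set is ROD, which gives the first assertion. ROD sets of reals are measurable by [So].

3. The "if" direction is clear. Conversely, let $X$ be a nonempty OD set with $|X|\le\mathfrak c$. Fix a parameter-free definable surjection $\Phi$ from $\mathrm{Ord}\times2^\omega$ onto the class of ROD sets. By part 2, each $x\in X$ has a least $\xi_x$ such that $x=\Phi(\xi_x,a)$ for some $a$.

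   The set $A=\{\xi_x:x\in X\}$ is OD and has order type less than $(\kappa^+)^L$. Hence it is an OD image of $\kappa=\omega_1$, and so of the reals. Therefore $\Phi[A\times2^\omega]$ is an OD image of the reals, and so is its nonempty OD subset $X$. ∎

## 7. Clause (III) fails for random reals

Clause (III) is not a consequence of homogeneity of the forcing alone.

**Proposition 9.** *Let $G$ be generic over $L$ for the measure algebra of $[0,1]^{\omega_1}$. In $L[G]$ there is an OD set of cardinality at most $\mathfrak c$ with a non-ROD element.*

*Proof.* Let $(B,m)$ be this measure algebra in $L$, and let $M\in L$ be its group of measure-preserving automorphisms. Define $\mathcal G$ as in Section 5. The set $X$ of $M$-orbits on $\mathcal G$ is OD.

For $g\in\mathrm{Aut}(B)^L$, let $\rho_g$ be the Radon–Nikodym density of the measure $b\mapsto m(gb)$ with respect to $m$. Regard $\rho_g$ as a name for a real. We claim that
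$$g[G]\text{ and }h[G]\text{ lie in the same $M$-orbit}\iff\rho_g^G=\rho_h^G.\tag{7}$$

Suppose $\rho_g=\rho_h$ on some $b\in G$. Then $hg^{-1}$ is a measure-preserving isomorphism from $B{\restriction}gb$ onto $B{\restriction}hb$. By Maharam's theorem [M], homogeneous measure algebras of the same Maharam type and the same finite total measure are isomorphic. Applying this to the complements of $gb$ and $hb$ extends the isomorphism to some $k\in M$. Then $kg[G]=h[G]$.

Conversely, since $\rho_{kg}=\rho_g$ for $k\in M$, we may assume $g[G]=h[G]$. Put $u=h^{-1}g$. Then $b=\bigwedge_{a\in B}(a\leftrightarrow ua)\in G$. For $c\le b$, taking $a=c$ gives $c\le uc$, and taking $a=u^{-1}c$ gives $c\le u^{-1}c$. Hence $uc=c$. So $g$ and $h$ agree below $b$, and $\rho_g=\rho_h$ on $b$. This proves (7).

By (7) and the Vopěnka–Hájek theorem, $|X|\le\mathfrak c$.

Suppose the orbit of $G$ were definable from a real $\dot a^G$ and ordinals. Let $b\in G$ force that this definition, with parameter $\dot a$, gives the orbit of the generic filter. We may assume that $b$ and $\dot a$ depend on only countably many coordinates. Let $g$ be induced by the map $t\mapsto t^2$ on one other coordinate.

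Then $g[G]$ contains $b$, gives $\dot a$ the same value as $G$ does, and generates the same model. So $g[G]$ has the same orbit as $G$. But $\rho_g\ne1$ almost everywhere, contradicting (7). ∎

## References

[C] J. Z. Chen, *The perfect set property for ordinal-definable sets in single-real extensions*, arXiv:2611.40822. It cites J. Chen, *Countable OD sets in a Cohen extension contain only OD members: A proof by GPT-6 Astra*, unpublished note, September 2026.

[F] G. Fuchs, *Blurry definability*, Mathematics 10 (2022), article 452.

[G] S. Grigorieff, *Intermediate submodels and generic extensions in set theory*, Ann. of Math. 101 (1975), 447–490.

[HHLS] W. Hodges, I. Hodkinson, D. Lascar and S. Shelah, *The small index property for ω-stable ω-categorical structures and for the random graph*, J. London Math. Soc. 48 (1993), 204–218.

[J] T. Jech, *Set Theory*, third millennium edition, Springer, 2003.

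[K] V. Kanovei, *OD elements of countable OD sets in the Solovay model*, arXiv:1603.04237.

[KL1] V. Kanovei and V. Lyubetsky, *Countable OD sets of reals belong to the ground model*, Arch. Math. Logic 57 (2018), 285–298; arXiv:1609.01032.

[KL2] V. Kanovei and V. Lyubetsky, *On Russell typicality in set theory*, arXiv:2111.07654.

[LS] D. Lascar and S. Shelah, *Uncountable saturated structures have the small index property*, Bull. London Math. Soc. 25 (1993), 125–131.

[M] D. Maharam, *On homogeneous measure algebras*, Proc. Nat. Acad. Sci. U.S.A. 28 (1942), 108–111.

[So] R. M. Solovay, *A model of set-theory in which every set of reals is Lebesgue measurable*, Ann. of Math. 92 (1970), 1–56.
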